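\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,nomarginpar]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\makeatletter
\def\subsection{\@startsection{subsection}{2}%
  \z@{.5\linespacing\@plus.7\linespacing}{.3\linespacing}%
  {\normalfont\bfseries}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Li-Yorke Chaos: Short Proofs]
{Short Proofs of the Characterizations of Li-Yorke Chaotic
Composition Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bernardes, Darji and Pires characterized the Li-Yorke chaotic composition
operators on $L^p$-spaces, first in general and then, more sharply, for
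injective maps of finite measure spaces. We derive both theorems directly
from the definition of Li-Yorke chaos, with the help of one short lemma on
suprema of nonnegative functions. Irregular vectors, Baire category, the
Banach-Steinhaus theorem and weakly wandering sets are no longer needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix $1 \leq p < \infty$, a measure space $(X,\cB,\mu)$ with $\mu(X) \neq 0$,
and a map $f : X \to X$ under which images and preimages of measurable sets
are measurable. Our standing assumption is that, for some $c > 0$,
\begin{equation}\label{condition}
\mu\big(f(B)\big) \geq c\,\mu(B) \qquad (B \in \cB).
\end{equation}
It gives $\mu\big(f^{-n}(B)\big) \leq c^{-n}\mu(B)$ for $n \in \N$, so the
composition operator $T_f\varphi = \varphi \circ f$ is bounded on
$L^p = L^p(X,\cB,\mu)$. Bernardes, Darji and Pires \cite{BDP} determined when
this operator is Li-Yorke chaotic. The purpose of this note is to give
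simpler proofs of their two main theorems. Background on linear dynamics can
be found in \cite{BM,GP}, but we shall use only basic integration theory.

A bounded operator $T$ on a Banach space is {\em Li-Yorke chaotic}
(cf.\ \cite{LY}) when there is an uncountable set $S$ such that the
difference $y$ of any two distinct elements of $S$ is {\em semi-irregular},
meaning that
$$
\liminf_{n \to \infty} \|T^n y\| = 0 < \limsup_{n \to \infty} \|T^n y\|.
$$
The line spanned by a semi-irregular vector can serve as $S$. Thus $T$ is
Li-Yorke chaotic exactly when it has a semi-irregular vector. A less obvious
fact, due to Berm\'udez, Bonilla, Mart\'inez-Gim\'enez and Peris
\cite[Theorem~5]{BBMP}, is that $T$ then has an {\em irregular} vector, one
for which the upper limit is moreover infinite. We shall not need this fact.

The general characterization is \cite[Theorem~1.1]{BDP}.

\begin{theorem}\label{general}
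Li-Yorke chaos for $T_f$ is equivalent to the existence of positive integers
$\alpha_1 < \alpha_2 < \cdots$ and of a nonempty countable family
$(B_i)_{i \in I}$ in $\cB$, with $0 < \mu(B_i) < \infty$, satisfying:
\begin{itemize}
\item[\rm (A)] for each $i \in I$, $\mu\big(f^{-\alpha_j}(B_i)\big) \to 0$
      as $j \to \infty$;
\item[\rm (B)] the ratios $\mu\big(f^{-n}(B_i)\big)/\mu(B_i)$, for $i \in I$
      and $n \in \N$, are unbounded.
\end{itemize}
\end{theorem}

In \cite{BDP}, necessity rests on the existence of an irregular vector, and
sufficiency on Baire category and the Banach-Steinhaus theorem. The extension
to weighted composition operators by Bernardes and Vasconcellos \cite{BV} is
proved with the same three tools. See \cite{E,KS} for versions on Orlicz and
Lorentz spaces. Here necessity comes from the level sets of {\em all the
iterates} of a semi-irregular vector, and sufficiency from taking a supremum
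of multiples of the functions $\chi_{B_i}$ (Lemma~\ref{sup}).

The second theorem, \cite[Theorem~1.5]{BDP}, has a considerably longer
original proof. It was recently applied to odometers in \cite{DGV}.

\begin{theorem}\label{finite}
For $\mu$ finite and $f$ injective, each of the seven properties below
implies all the others:
\begin{itemize}
\item[$(LY1)$] $T_f$ is Li-Yorke chaotic;
\item[$(LY2)$] $\liminf_{n} \|T_f^n\varphi\| = 0$ for some nonzero
      $\varphi \in L^p$;
\item[$(LY3)$] $\liminf_{n} \mu\big(f^{-n}(B)\big) = 0$ for some $B$;
\item[$(LY4)$] $\liminf_{n} \mu\big(f^{n}(B)\big) = 0$ for some $B$;
\item[$(LY5)$] $\liminf_{n} \mu\big(f^{-n}(B)\big)
      = \liminf_{n} \mu\big(f^{n}(B)\big) = 0$ for some $B$;
\item[$(LY6)$] $\liminf_{n} \mu\big(f^{-n}(B)\big) = 0
      < \limsup_{n} \mu\big(f^{-n}(B)\big)$ for some $B$;
\item[$(LY7)$] some characteristic function is semi-irregular for $T_f$.
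\end{itemize}
Here $n \to \infty$, and $B$ ranges over the measurable sets of positive
measure.
\end{theorem}

The proof in \cite{BDP} has three substantial parts: a forward weakly
wandering set is constructed for $(LY3) \Rightarrow (LY4)$, a backward one
for $(LY4) \Rightarrow (LY5)$, and a third construction gives
$(LY5) \Rightarrow (LY6)$. We replace the first two by one argument, which
treats both directions of time together and requires no pairwise
disjointness. It finds a subset of $B$ that escapes from larger and larger
pieces of the full orbit of $B$, and finiteness of $\mu$ does the rest. The
third construction becomes another instance of Lemma~\ref{sup}, because a
supremum of characteristic functions is a characteristic function.

\begin{remark}
Several ingredients are borrowed. Lemma~\ref{sup} is a form of the classical
gliding hump argument (see \cite{S} for its history). That method was applied
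to Li-Yorke chaos in \cite{BBMP}, where irregular vectors are built as sparse
series, in particular out of the iterates of a semi-irregular vector. In our
setting positivity rules out cancellation, so the lower bound needs no
estimate. The reduction to orbits that tend to zero occurs in \cite{BDP,BV}.
The choice of a union of forward images of $B$ in $(LY6)$ comes from
\cite{BDP}, and the device of deleting from $B$ a sequence of its small
images goes back to Hajian and Kakutani \cite{HK}.
\end{remark}

Section~\ref{proofs} contains the complete proofs. The two examples of
Section~\ref{examples} explain choices made in them.

\section{Proofs of the main results}\label{proofs}

We write $T = T_f$. For every set $B$ of finite measure,
\begin{equation}\label{char}
\|T^n \chi_B\|^p = \mu\big(f^{-n}(B)\big) \qquad (n \geq 0).
\end{equation}

\subsection*{Proof of Theorem \ref{general}}

The following lemma will be used for both theorems.

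\begin{lemma}\label{sup}
Let $(\varphi_k)_{k \in \N}$ be nonnegative functions in $L^p$ with
$\|\varphi_k\| \to 0$. Suppose that there are $\delta > 0$ and positive
integers $n_k$ such that
$$
\|T^{n_k}\varphi_k\| \geq \delta \quad \text{and} \quad
\liminf_{m \to \infty} \|T^m\varphi_k\| = 0 \qquad (k \in \N).
$$
Then $\sup_{k \in K} \varphi_k$ is a semi-irregular vector for some nonempty
set $K \subset \N$.
\end{lemma}

\begin{proof}
We may assume that no single $\varphi_k$ is semi-irregular. Then
$\|T^m\varphi_k\|$ tends to zero in each of the variables $m$ and $k$ when
the other is fixed. Put $m_1 = 0$ and choose $k_1,m_2,k_2,m_3,\ldots$ in this
order, with $(m_i)$ and $(k_j)$ increasing, so that
$$
\|T^{m_i}\varphi_{k_j}\| \leq 2^{-\max\{i,j\}} \qquad (i,j \in \N).
$$
This is possible because each new term has to satisfy only finitely many of
these inequalities, and every large enough integer does.
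Let $\varphi = \sup_j \varphi_{k_j} \leq \sum_j \varphi_{k_j}$.
By Minkowski's inequality,
$$
\|\varphi \circ f^{m_i}\| \leq \sum_{j=1}^\infty 2^{-\max\{i,j\}}
= (i+1)2^{-i}.
$$
Hence $\varphi \in L^p$ (take $i = 1$) and $T^{m_i}\varphi \to 0$.
On the other hand, $\varphi \geq \varphi_{k_j} \geq 0$ gives
$\|T^{n_{k_j}}\varphi\| \geq \delta$ for all $j$, and $n_k \to \infty$
because $\delta \leq \|T^{n_k}\|\,\|\varphi_k\|$. So $\varphi$ is
semi-irregular.
\end{proof}

\noindent {\em Necessity.}
Let $\varphi$ be semi-irregular, with $T^{\alpha_j}\varphi \to 0$ along an
increasing sequence $(\alpha_j)$. Put
$$
L_{m,t} = \{x \in X : |\varphi(f^m(x))|^p > t\} \qquad (m \geq 0,\ t > 0).
$$
Since $f^{-n}(L_{m,t}) = L_{m+n,t}$, Chebyshev's inequality gives
\begin{equation}\label{cheb}
t\,\mu\big(f^{-n}(L_{m,t})\big) \leq \|T^{m+n}\varphi\|^p
\leq \|T^m\|^p\,\|T^n\varphi\|^p \qquad (n \geq 0).
\end{equation}
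So every $L_{m,t}$ has finite measure and satisfies (A). Suppose that, for
some constant $C$, we had $\mu(L_{m+n,t}) \leq C\mu(L_{m,t})$ for all
$m \geq 0$, $n \geq 1$ and $t > 0$. As
$\int_0^\infty \mu(L_{m,t})\,dt = \|T^m\varphi\|^p$, integration in $t$ would
give
$$
\sup_{n \geq 1} \|T^{m+n}\varphi\|^p \leq C\,\|T^m\varphi\|^p
\qquad (m \geq 0).
$$
Taking $m = \alpha_j$, we would get $T^n\varphi \to 0$, which is false.
Therefore, for each $i \in \N$, one of the sets $L_{m,t}$, call it $B_i$,
satisfies $\mu\big(f^{-n}(B_i)\big) > i\,\mu(B_i)$ for some $n \geq 1$.
Preimages of null sets are null, so $\mu(B_i) > 0$. The family
$(B_i)_{i \in \N}$ is as required.

\medskip
\noindent {\em Sufficiency.}
By (B) and (\ref{char}), for each $k$ there are a set $A_k$ of the family and
an $n_k \in \N$ with $\|T^{n_k}\chi_{A_k}\| > k\,\|\chi_{A_k}\|$. In view of
(A), Lemma~\ref{sup} applies to
$\varphi_k = \chi_{A_k}/\|T^{n_k}\chi_{A_k}\|$ with $\delta = 1$. Hence $T$
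has a semi-irregular vector. \qed

\subsection*{Proof of Theorem \ref{finite}}

We first dispose of the immediate implications. Formula (\ref{char}) gives
$(LY6) \Leftrightarrow (LY7)$. We have
$(LY7) \Rightarrow (LY1) \Rightarrow (LY2)$ because $(LY1)$ amounts to the
existence of a semi-irregular vector. For $(LY2) \Rightarrow (LY3)$, take
$B = L_{0,t}$ with $t$ so small that $\mu(B) > 0$, and use (\ref{cheb}),
which holds for every $\varphi \in L^p$. Finally,
$(LY5) \Rightarrow (LY4)$ is trivial. Two steps remain.

\medskip
\noindent $(LY5) \Rightarrow (LY7)$:
Choose $n_k \in \N$ with $\mu\big(f^{n_k}(B)\big) \to 0$ and let $\varphi_k$
be the characteristic function of $f^{n_k}(B)$. Then $\|\varphi_k\| \to 0$,
and $T^{n_k}\varphi_k = \chi_B$ because $f$ is injective. In particular,
$\liminf_m \|T^m\varphi_k\| = \liminf_m \|T^m\chi_B\| = 0$.
Lemma~\ref{sup}, with $\delta = \|\chi_B\|$, provides a semi-irregular vector
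$\sup_{k \in K}\varphi_k$, and this is a characteristic function.

\medskip
\noindent $(LY3)$ or $(LY4)$ $\Rightarrow (LY5)$:
Let $B$ be as in either hypothesis. The sets
$$
E_k = \bigcup_{|j| \leq k} f^j(B)
\quad \text{increase to} \quad
E = \bigcup_{j \in \Z} f^j(B),
$$
so $\mu(E \setminus E_k) \to 0$, the measure being finite. From
$f(f^{-1}(A)) \subset A = f^{-1}(f(A))$, valid for all $A \subset X$, we get
\begin{equation}\label{compose}
f^n\big(f^j(B)\big) \subset f^{n+j}(B) \qquad (n,j \in \Z).
\end{equation}
In particular, $c\,\mu\big(f^j(B)\big) \leq \mu\big(f^{j+1}(B)\big)$ by
(\ref{condition}), and so
$$
\mu\big(f^n(E_k)\big) \leq \sum_{|j| \leq k} \mu\big(f^{n+j}(B)\big)
\leq \big(1 + c^{-1} + \cdots + c^{-2k}\big)\,\mu\big(f^{n+k}(B)\big)
\qquad (n \in \Z).
$$
For fixed $k$, the right-hand side has lower limit zero as $n \to -\infty$
under $(LY3)$, and as $n \to +\infty$ under $(LY4)$. In either case there is
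a strictly monotone sequence of integers $(n_k)_{k \in \N}$ with
$\mu\big(f^{n_k}(E_k)\big) \leq 3^{-k}\mu(B)$. The set
$$
W = B \setminus \bigcup_{k=1}^\infty f^{n_k}(E_k)
$$
has measure at least $\mu(B)/2$, and
$$
f^{n_k}(W) \subset f^{n_k}(E_k), \qquad f^{-n_k}(W) \subset E \setminus E_k.
$$
The first inclusion holds because $W \subset B \subset E_k$. The second holds
because $W \subset B$ and because $W \cap f^{n_k}(E_k) = \emptyset$ is
equivalent to $f^{-n_k}(W) \cap E_k = \emptyset$. Thus
$\mu\big(f^{n_k}(W)\big) \to 0$ and $\mu\big(f^{-n_k}(W)\big) \to 0$. One of
the sequences $(n_k)$, $(-n_k)$ tends to $+\infty$ and the other to
$-\infty$, so $W$ satisfies $(LY5)$. \qed

\begin{remark}
The proofs retain the known refinements of the two theorems. In
Theorem~\ref{general}, sufficiency used (A) only in the form
$\liminf_n \mu\big(f^{-n}(B_i)\big) = 0$ for each $i$, a weakening noted in
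\cite{BV}. In Theorem~\ref{finite}, the step $(LY5) \Rightarrow (LY7)$ did
not use the finiteness of $\mu(X)$. Also, $(LY4) \Rightarrow (LY5)$ does not
require injectivity, since it needs (\ref{compose}) only for $n \geq 0$,
where it holds for every map. This agrees with \cite[Remark~1.6]{BDP}.
\end{remark}

\section{Counterexamples}\label{examples}

That neither hypothesis of Theorem~\ref{finite} can be dropped is shown in
\cite[Section~3]{BDP}. The examples below concern the proofs instead. In
both, $X = \Z$, all subsets are measurable, $f(i) = i+1$, and
(\ref{condition}) holds with $c = 1/2$.

\subsection*{The iterates in the proof of Theorem \ref{general}}

The level sets of a semi-irregular vector alone may fail to satisfy (B), as
this variant of \cite[Example~3.7]{BDP} shows.

\begin{example}
Let $\mu(\{i\}) = 2^{-d(i)}$, where $d(i)$ is the distance from $|i|$ to the
nearest perfect square, and let $\varphi = \chi_{\{0\}}$. Then
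$\|T^n\varphi\|^p$ equals $1$ for $n = k^2$ and $2^{-k}$ for $n = k^2+k$, so
$\varphi$ is semi-irregular. The only nonempty set $L_{0,t}$ is $\{0\}$,
whose ratios in (B) are at most $1$. By contrast, for $m = k^2+k$ the set
$L_{m,1/2} = \{-m\}$ has ratio $2^k$ at $n = k+1$.
\end{example}

\subsection*{The passage to a subset in the proof of Theorem \ref{finite}}

A set that satisfies $(LY3)$ or $(LY4)$ need not itself satisfy $(LY5)$.

\begin{example}
Let $\mu(\{i\}) = 2^{-|i|}$. For $B = \{i : i \leq 0\}$ and $n \in \N$ we
have $\mu\big(f^{-n}(B)\big) = 2^{1-n}$, whereas $f^n(B) \supset B$. For
$B = \{i : i \geq 0\}$ the two directions are exchanged.
\end{example}

\end{document}
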